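\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\let\epsilon\varepsilon
\DeclareMathOperator{\dist}{\mathbf{d}}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\ocost}{ocost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\price}{price}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\title{The Optimal Exponent for Near Linear Time Clustering of\\ Partially Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

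\begin{document}
\maketitle

\begin{abstract}
An instance of $k$-median or facility location consists of $n$ clients $X$ and $m$ candidate centers $Y$ in a metric space. Driemel, H\"ockendorff, Psarros, Sohler and Yue gave randomized $(1+\epsilon)$-approximation algorithms for the case that one of the two sets has doubling dimension $d$. Their running time is $2^{2^t}\tilde O(n+m)$ with $t=O(d\log\frac d\epsilon)$.

We determine $t$ up to lower order terms. We give a deterministic algorithm with $t=(1+o(1))\,d\log\frac d\epsilon$. It covers $k$-means as well. It also allows both $X$ and $Y$ to be high-dimensional, provided that their distances are realized through a given set of dimension $d$.

We then prove that the leading constant $1$ is optimal under the randomized Satisfiability Hypothesis, even if all of $X\cup Y$ is doubling. In particular, the factor $\log d$ is necessary: the problems are APX-hard under randomized reductions already in doubling dimension $O(\log N/\log\log N)$, where $N=n+m$. The hard instances come from an expander with $\Omega(d)^d$ vertices whose edges are short in a metric of doubling dimension $d$.
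\end{abstract}

\section{Introduction}

The $k$-median and facility location problems ask for a set of centers, chosen from candidates $Y$, that is close to a set of clients $X$. In general metrics they have no approximation scheme unless $\mathrm P=\mathrm{NP}$ \cite{GK99}. Cohen-Addad, Feldmann and Saulpic \cite{CFS21} gave near linear time schemes when $X\cup Y$ has bounded doubling dimension. Driemel, H\"ockendorff, Psarros, Sohler and Yue \cite{DHPSY26} showed that it is enough for one of the two sets to have doubling dimension at most $d$. They use a separate randomized construction for each of the two cases, and obtain time $2^{2^t}\tilde O(|X|+|Y|)$ with $t=O(d\log\frac d\epsilon)$.

This leaves two questions about $t$. First, its unspecified constant lies in the second exponent, where it matters a great deal; the portals in \cite{DHPSY26} have relative spacing $\epsilon^{10}/d^2$. Second, it is unclear whether the term $d\log d$ belongs there. The known APX-hardness in logarithmic dimension \cite{GI03} only explains $t=\Omega(d)$. We answer both questions.

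\subsection{Problem Definitions}

Logarithms are to base $2$. A metric space has \emph{doubling dimension} at most $d$ if each of its balls is covered by $2^d$ balls of half the radius. We assume $d\ge1$. Fix a positive integer $z$; all constants may depend on it. Distance queries and operations on reals take unit time. The notation $\tilde O(N)$ stands for $N\log^{O(1)}N$, independently of $d$ and $\epsilon$.

\begin{definition}[Clustering problem]
The input consists of $n$ clients $X$ and $m$ candidate centers $Y$ in a metric space, opening costs $\ocost(y)\ge0$, and an integer $k\ge1$. A \emph{solution} is a set $F\subseteq Y$ with $1\le|F|\le k$. The goal is to minimize
\[
\cost(F)=\sum_{x\in X}\dist(x,F)^z+\sum_{y\in F}\ocost(y).
\]
The minimum is denoted by $\opt$.
\end{definition}

Without opening costs this is $k$-median for $z=1$ and $k$-means for $z=2$. For $k=m$ and $z=1$ it is facility location.

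\begin{definition}[Hub set]
A set $Z$ in the metric space is a \emph{hub set} if for all $x\in X$ and $y\in Y$ some $u\in Z$ satisfies $\dist(x,y)=\dist(x,u)+\dist(u,y)$.
\end{definition}

Both $X$ and $Y$ are hub sets. Another example is a low-dimensional backbone network, to which clients and centers are connected by arbitrarily many links each. In that example neither $X$ nor $Y$ has to be low-dimensional.

\subsection{Our Results}

Throughout, $\epsilon\in(0,\frac12)$ and $\mu=\min\{d,\log\frac1\epsilon\}$.

\begin{theorem}\label{thm:centers}
If $\ddim(Y)\le d$, a deterministic algorithm computes a $(1+\epsilon)$-approximation for the clustering problem in time $2^{2^t}\tilde O(n+m)$, where
\[
t=d\log\frac d\epsilon+d\log\mu+O(d).
\]
\end{theorem}

\begin{theorem}\label{thm:hubs}
Given a hub set $Z$ with $\ddim(Z)\le d$, a deterministic algorithm computes a $(1+\epsilon)$-approximation for the clustering problem in time $2^{2^t}\tilde O(n+m+|Z|)$, where
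\[
t=d\log\frac d\epsilon+d\log\mu+\log\log\frac1\epsilon+O(d).
\]
In particular this holds, with $Z=X$, if $\ddim(X)\le d$.
\end{theorem}

In both theorems $t=(1+o(1))\,d\log\frac d\epsilon$ as $d/\epsilon\to\infty$. For fixed $d$ the factors in front of $\tilde O$ are $2^{O(\epsilon^{-d})}$ and $2^{O(\epsilon^{-d}\log(1/\epsilon))}$. For fixed $\epsilon$ both are $2^{O(d)^d}$.

Our second result shows that an instance with parameters $d$ and $\epsilon$ can encode a formula of length almost $\Omega(d/\epsilon)^d$.

\begin{theorem}\label{thm:hard}
There are constants $c,c'>0$ and a randomized algorithm with the following property. Its input is a CNF formula of length $s$, an integer $d\ge1$ and a number $\epsilon\le c$ such that
\[
s\log^{c'}s\le(cd/\epsilon)^d .
\]
In time $\poly(s,d^d)$ it outputs a number $\tau$ and an instance without opening costs with $\ddim(X\cup Y)\le d$. If the formula is satisfiable, then $\opt\le\tau$. Otherwise $\opt>(1+\epsilon)\tau$ with probability at least $2/3$. The same holds for instances with uniform opening costs and $k=m$.
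\end{theorem}

The \emph{Satisfiability Hypothesis} (SH) \cite{SH90} says that there is no $\delta>0$ for which CNF formulas of length $s$ can be decided in time $2^{O(s^{1-\delta})}$. We always mean its version for bounded-error randomized algorithms. Recent preprints claim to refute the stronger Exponential Time Hypothesis, but their algorithms do not contradict SH; see \cite{MIT26,Mol26}. We use neither that hypothesis nor its refutation.

\begin{corollary}\label{cor:hard}
The following hold for each of $k$-median, $k$-means and facility location on $N$ points with $\ddim(X\cup Y)\le d$.
\begin{enumerate}[label=(\alph*)]
\item Under SH, there is no $(1+\epsilon)$-approximation in time $2^{2^t}\poly(N)$ with $t=\theta d\log\frac d\epsilon$ for any $\theta<1$. This remains true if the integer $d$ is fixed, and also if $\epsilon\le c$ is fixed.
\item A $(1+c)$-approximation is NP-hard under randomized reductions for $d=O(\log N/\log\log N)$.
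\item Let $\lambda=\log\log N/\log\log\log N$ and fix $\delta>0$. For $d\le(1-\delta)\lambda$ there is an approximation scheme with running time $N^{1+o(1)}$. Under SH, for $d\le(1+\delta)\lambda$ there is no polynomial time approximation scheme.
\end{enumerate}
\end{corollary}

Thus the leading term of $t$ is settled under SH, whichever of $X$, $Y$ and $X\cup Y$ is doubling. We do not know whether the lower order terms $d\log\mu$ and $\log\log\frac1\epsilon$ can be removed.

\subsection{Technical Overview}

\paragraph{One algorithm for both sides.}
We decompose only the hub set, and attach clients and centers to the resulting forest. This generalizes the ornaments of \cite{DHPSY26}. Clusters exchange \emph{claims} of the form ``some open center is within distance $t$ of $p$''. Claims are proved bottom-up and offered to clients top-down. A client uses a claim near the hub on its route, much like a proxy in \cite{DHPSY26}. As in \cite{CFS21}, we start from a solution $S$ and reopen those of its centers that are badly cut. Each client is attached next to its center in $S$. Its error is then never more than a constant times its own scale, which lets us handle every power $z$.

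\paragraph{Few portals.}
A ball of radius $r$ is cut at scale $R$ with probability $O(dr/R)$. Portals at spacing $\rho R$ therefore cost $O(d\rho r)$ in expectation for each scale. Averaging over the scales in this way is the approach of \cite{CKSS26}, and it loses a factor $\log\frac1\epsilon$. We make the portals slightly denser near cluster boundaries, so that the sum over the scales is also $O(d^2\rho r)$. To afford this, we construct partitions whose boundaries are always thin. Distances to the solution form a Lipschitz function, so the classical entropy argument \cite{KT59} encodes them with $O(1)$ bits per portal on average.

\paragraph{A large expander of small dimension.}
Take a Ramanujan graph on about $2^d$ vertices, and form the $\ell_\infty$-product of about $\log d$ copies of it, scaled by consecutive powers of two. The covering numbers of the factors telescope, so the product has doubling dimension at most $d$. Yet it has $\Omega(d)^d$ points, and a random walk with steps of length at most $1$ has constant spectral gap and mixes in $O(d)$ steps. We route a probabilistically checkable proof (PCP) through this space. The use of fault-tolerant routing to move a PCP onto a prescribed graph is due to Bafna, Minzer and Vyas \cite{BMV24}. The short mixing time lets us do so with overhead $2^{O(d)}$. Finally, we refine each point into $\epsilon^{-d}$ points.

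\subsection{Further Related Work}

When all of $X\cup Y$ is doubling, local search is an approximation scheme \cite{FRS19}. The bound of \cite{CFS21} has $t=O(d^2\log\frac1\epsilon)$, and the dependence on $d$ was reduced to $d\log d$ for uniform facility location in \cite{HJKY25}. The closest work on the dependence on $\epsilon$ is by Cohen-Addad, Karthik, Saulpic and Schwiegelshohn \cite{CKSS26}. For fixed $d$ they obtain the factor $2^{\tilde O(\epsilon^{-(d-1)})}$ in $\mathbb R^d$, with an almost matching bound under Gap-ETH. They also report $2^{\tilde O(\epsilon^{-d})}$ for fully doubling metrics. Here $\tilde O$ hides powers of $\log\frac1\epsilon$. Their algorithms are randomized and do not address partially doubling metrics. Portals of varying density were used for the traveling salesman problem in \cite{KNW21}.

Hardness in logarithmic dimension excludes approximation schemes only from dimension $\Omega(\log\log N)$ on. The gap between this and $\log\log N/\log\log\log N$ is posed as an open problem for Euclidean Steiner tree and TSP in \cite{Bar26}. Corollary~\ref{cor:hard} closes the corresponding gap for clustering in doubling metrics. Our hard instances are not Euclidean.

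\section{Preliminaries}

We prove Theorems~\ref{thm:centers} and~\ref{thm:hubs} together, taking $Z=Y$ for the first. Let $N=n+m+|Z|$, and write $B_Z(v,r)=\{u\in Z:\dist(u,v)\le r\}$.

A \emph{$\rho$-net} of a set is a subset whose points are more than $\rho/2$ apart and which has a point within distance $\rho$ of every point of the set. By repeated halving, a $\rho$-net of $Z$ has at most
\begin{equation}\label{eq:pack}
(8R/\rho)^d
\end{equation}
points in any ball $B_Z(v,R)$ with $v\in Z$ and $R\ge\rho$.

\subsection{Nearest Neighbor Search}

Cole and Gottlieb \cite{CG06} give a deterministic data structure for up to $N$ points of a metric of doubling dimension $O(d)$. It supports insertions, deletions and $2$-approximate nearest neighbor queries in time $2^{O(d)}\log N$ each. The query may lie outside $Z$, because a subset of $Z$ together with one more point has dimension $O(d)$.

We obtain a $\rho$-net by scanning the points and keeping a point if its approximate nearest neighbor among those kept is farther than $\rho$. We list the net points in a ball of radius $R$ by querying and deleting until the answer is farther than $2R$, and then undoing the deletions.

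For $v\in X\cup Y$, let $\pi(v)$ be a $2$-approximate nearest neighbor in $Z$, and let $\hgt(v)=\dist(v,\pi(v))$. The hub property gives
\begin{equation}\label{eq:height}
\hgt(x)+\hgt(y)\le2\dist(x,y)\qquad(x\in X,\ y\in Y).
\end{equation}

\begin{lemma}\label{lem:assign}
Given a nonempty $S\subseteq Y$, we can find for all $x\in X$ a center $s(x)\in S$ with $\dist(x,s(x))\le10\dist(x,S)$, in total time $2^{O(d)}\tilde O(N)$.
\end{lemma}

\begin{proof}
We use the embedding of \cite{HK13}. Store the points $(\pi(s),\hgt(s))$ for $s\in S$ in $Z\times\mathbb R$ with the sum metric, which has dimension $O(d)$. Query $(\pi(x),0)$. For every $s\in S$ the answer $s(x)$ satisfies
\begin{align*}
\dist(x,s(x))&\le\hgt(x)+2\big(\dist(\pi(x),\pi(s))+\hgt(s)\big)\\
&\le2\dist(x,s)+4\big(\hgt(x)+\hgt(s)\big)\le10\dist(x,s).\qedhere
\end{align*}
\end{proof}

\section{A Metric Decomposition with Thin Boundaries}

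Set
\[
h=\lceil\log(d\mu/\epsilon)\rceil,\qquad W=2^{hd},\qquad L=\lceil\log N\rceil+h+8,\qquad M=2^h(L+1).
\]
Fix a $2^j$-net $Z_j$ of $Z$ for each integer $j$ with $-2h\le j\le L$. A partition \emph{cuts} a set if the set meets two of its parts. Given partitions $\Pi_0,\dots,\Pi_L$ of $Z$, and integers $1\le\ell\le L$ and $1\le\gamma\le h/(4d)$, define the \emph{rim}
\[
R_{\ell,\gamma}=\big\{p\in Z_{\ell-h-\gamma}:\ \Pi_{\ell-1}\text{ cuts }B_Z(p,2^{\ell+1-4d\gamma})\big\}.
\]

\begin{lemma}\label{lem:partition}
There is a set of $2^{2^{O(d)}}M^2$ seeds, each defining partitions $\Pi_0,\dots,\Pi_L$ of $Z$, with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Every part of $\Pi_i$ has diameter at most $2^i$.
\item For a uniformly random seed and every $T\subseteq Z$,
$\Pr[\Pi_i\text{ cuts }T]\le O(d)\,(\diam(T)/2^i+1/M)$.
\item For every seed and every $v\in Z$,
$|R_{\ell,\gamma}\cap B_Z(v,2^{\ell+4})|\le2^{O(d)}\,W\,2^{-2d\gamma}$.
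\end{enumerate}
For a given seed, the partitions and rims can be computed in time $W^{O(1)}\tilde O(N)$.
\end{lemma}

\begin{proof}
We modify the ball carving of \cite{CKR05,Tal04}. Fix $i$, and let $K=\lceil2^{7d}\rceil$. By \eqref{eq:pack} we can greedily color $Z_{i-3}$ with $K$ colors so that points within distance $2^{i+1}$ get different colors. Consider the radii
\[
\varrho_\alpha=2^{i-3}(1+\alpha/M),\qquad 0\le\alpha<2M .
\]
Call the first $M$ of them \emph{small} and the others \emph{large}. Put $w_\gamma=2^{i+2-4d\gamma}$. For $u\in Z_{i-3}$ define
\[
\phi_u(\alpha)=\sum_{1\le\gamma\le h/(4d)}2^{2d\gamma}\,\big|\{p\in Z_{i+1-h-\gamma}:|\dist(u,p)-\varrho_\alpha|\le w_\gamma\}\big|.
\]
The points counted for a given $\gamma$ lie in $B_Z(u,2^i)$, so there are at most $4^dW2^{d\gamma}$ of them. Each is counted for at most $64M2^{-4d\gamma}+1\le65M2^{-4d\gamma}$ values of $\alpha$. Hence $\sum_\alpha\phi_u(\alpha)\le65M4^dW$. Call $\varrho_\alpha$ \emph{heavy} for $u$ if $\phi_u(\alpha)>65K4^dW$. At most $M/K$ radii are heavy for $u$, so at least $M/2$ large radii are not.

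A seed consists of an ordering of the colors and two numbers $\alpha,\beta\in\{0,\dots,M-1\}$. All levels use the same seed. The point $u$ gets a ball of radius $\varrho_\alpha$, unless that radius is heavy for $u$. In that case it gets entry number $\beta$ in the cyclically repeated list of its large radii that are not heavy. These balls cover $Z$. Each point joins the ball of earliest color that contains it. This defines $\Pi_i$, and (1) holds because all radii are below $2^{i-1}$.

For (2), we may assume $\diam(T)\le2^i$. Let $u_1,u_2,\dots$ be the points of $Z_{i-3}$ at distance less than $2^{i-1}$ from $T$, sorted by this distance. They have distinct colors, so there are at most $K$. If $T$ is cut, then the earliest ball meeting $T$ does not contain it. Let $u_g$ be its center. Its radius lies in the interval $[\dist(u_g,T),\dist(u_g,T)+\diam(T))$. This interval contains at most $\theta M$ radii, where $\theta=8\diam(T)/2^i+1/M$.

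If the radius is small, then the balls of $u_1,\dots,u_{g-1}$ are at least as large and also meet $T$. So $u_g$ precedes all of them, and this case has probability at most $\theta/g$. If the radius is large, then $\varrho_\alpha$ is heavy for $u_g$ and $\beta$ selects a radius in the interval. This has probability at most $2\theta/K$. The sum over $g$ is $O(\theta\log K)=O(d\theta)$.

For (3), let $i=\ell-1$. If $\Pi_i$ cuts $B_Z(p,w_\gamma)$, then some ball with center $u$ and radius $\varrho$ meets this set without containing it. Hence $|\dist(u,p)-\varrho|\le w_\gamma$. Since $\varrho$ is not heavy for $u$, this accounts for at most $65K4^dW2^{-2d\gamma}$ points $p$ for each $u$. Only $2^{O(d)}$ centers $u$ are relevant for $B_Z(v,2^{\ell+4})$.

Finally, a point lies in at most $K$ balls on each level, and all searches have radius at most $2^{O(h)}$ times the scale of the net being searched. To compute the rims, each point of $Z$ records its part at the $W^{O(1)}$ net points whose rim test involves it. This gives the running time.
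\end{proof}

The \emph{clusters of level $i$} are the parts of the common refinement of $\Pi_i,\dots,\Pi_L$. They form a forest under inclusion, with roots on level $L$. We fix a point $c_C$ in each cluster $C$.

\section{Clustering with Low-dimensional Hubs}

Both algorithms iterate the following step. Let $H=2^{O(d)}W$ if $Z=Y$, and $H=2^{O(d)}hW$ otherwise, with sufficiently large constants.

\begin{proposition}\label{prop:step}
Given a solution $S$, we can deterministically compute a solution of cost at most $\opt+O(\epsilon)\cost(S)$ in time $2^{O(H)}\tilde O(N)$.
\end{proposition}

We may assume $\cost(S)>0$. Rescale distances and opening costs so that $\cost(S)=N$. Compute the centers $s(x)$ of Lemma~\ref{lem:assign}, and delete from $S$ every center that is not of this form.

\subsection{Portals and Certificates}

Fix a seed. The \emph{base} of a candidate center is $b(y)=\pi(y)$, and the base of a client is $b(x)=\pi(s(x))$. For a client or candidate center $v$, take the least $i\ge0$ with $\dist(v,b(v))\le2^i$, and \emph{attach} $v$ to the level $i$ cluster containing $b(v)$. Candidate centers with $i>L$ are discarded. Clients have $i\le L$, since $\dist(x,b(x))\le3\dist(x,s(x))\le30N$.

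We say that $v$ is \emph{below} $C$ if it is attached to $C$ or to a descendant of $C$. If $C$ has level $i$, then such a point satisfies $b(v)\in C$, $\dist(v,b(v))\le2^i$ and $\dist(v,c_C)\le2^{i+1}$.

\begin{definition}[Portals and profiles]
Let $C$ be a cluster of level $i$. Its \emph{own portals} are the pairs $(p,j)$ with $j\le i$, $p\in Z_j$ and $\dist(p,c_C)\le8\cdot2^i+2^{j+1}$, such that
\[
j\ge i-h,\qquad\text{or}\qquad p\in R_{\ell,\gamma}\text{ and }j=\ell-h-\gamma\text{ for some }\ell\ge i\text{ and some }\gamma .
\]
A \emph{profile} of $C$ assigns to each own portal a multiple $t(p,j)\in[0,22\cdot2^i]$ of $2^j$, such that
\[
|t(p,j)-t(q,j')|\le\dist(p,q)+10\cdot2^{\max\{j,j'\}}
\]
for all own portals $(p,j)$ and $(q,j')$.
\end{definition}

Every own portal has $j\ge i-2h$ and $\dist(p,c_C)\le10\cdot2^i$.

\begin{lemma}\label{lem:count}
A cluster has at most $2^{O(d)}W$ own portals, and its profiles can be listed in time $2^{2^{O(d)}W}$.
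\end{lemma}

\begin{proof}
By \eqref{eq:pack}, there are $2^{O(d)}W$ own portals with $j\ge i-h$. Any other one comes from a rim with $i\le\ell<i+\gamma$. By Lemma~\ref{lem:partition}(3), there are at most $2^{O(d)}W\gamma2^{-2d\gamma}$ of these for each $\gamma$.

Choose the values of a profile in order of decreasing $j$. For $j=i$ there are $23$ choices. For $i-h\le j<i$, take $q\in Z_{j+1}$ within distance $2^{j+1}$ of $p$. Then $(q,j+1)$ is an own portal, and its value leaves at most $45$ choices. For $j<i-h$, take $q\in Z_{i-h}$ within distance $2^{i-h}$ of $p$. Then $(q,i-h)$ is an own portal, and its value leaves at most $23\cdot2^\gamma$ choices. Both assertions follow because $\sum_\gamma\gamma^22^{-2d\gamma}=O(1)$.
\end{proof}

A \emph{claim} is a pair $(p,t)$. It is \emph{true} for $F$ if $\dist(p,F)\le t$. A claim $(q,t')$ \emph{implies} $(p,t)$ if $\dist(p,q)+t'\le t$. A center $y$ implies $(p,t)$ if $\dist(p,y)\le t$. A profile defines the set of claims $(p,t(p,j))$.

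If $Z=Y$, let $P_C$ be the set of own portals of $C$, and let $\cS_C$ consist of all subsets of the claim sets of profiles of $C$. Otherwise, let $P_C$ contain the own portals of $C$ and of its ancestors up to $2h$ levels higher. In that case, let $\cS_C$ consist of all subsets of unions of claim sets, with one profile for each of these clusters. In both cases $|P_C|\le H$ and $|\cS_C|\le2^H$.

\begin{definition}[Certificate]
A \emph{certificate} declares some clusters \emph{live}. Ancestors of live clusters must be live, and every client must be below a live cluster. For each live $C$ it specifies a set $F_C$ of centers attached to $C$, and sets $A_C,B_C\in\cS_C$, such that:
\begin{enumerate}[label=(C\arabic*)]
\item each claim in $A_C$ is implied by a center in $F_C$, or by a claim in $A_D$ for a live child $D$;
\item $B_C\subseteq A_C\cup B_{C'}$, where $C'$ is the parent of $C$, and $B_{C'}=\emptyset$ if $C$ is a root.
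\end{enumerate}
Let $E(x)$ be the lowest live cluster that $x$ is below, and put
\[
\price(x)=\min\{\dist(x,p)+t:(p,t)\in B_{E(x)}\}.
\]
With $F=\bigcup_CF_C$, the certificate has \emph{size} $|F|$ and \emph{value} $\sum_x\price(x)^z+\sum_{y\in F}\ocost(y)$.
\end{definition}

By induction upwards, the claims in all $A_C$ are true for $F$. By induction downwards, so are those in all $B_C$. Hence $\cost(F)$ is at most the value of the certificate.

\subsection{Structural Lemmas}

We show that some seed has a certificate of size at most $k$ and small value. Let $O$ be an optimal solution in which every center is nearest to some client. For a client $x$ define
\[
r_x=\dist(x,s(x))+\dist(x,O)+1,\qquad a_x=\lceil\log(18r_x)\rceil,\qquad T_x=B_Z(x,9r_x).
\]
Then $\sum_xr_x^z=O(N)$ and $\diam(T_x)\le2^{a_x}$. Also $r_x\le12N$, so $a_x+h\le L$. By \eqref{eq:height}, no center of $O\cup S$ has been discarded.

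Let $\sigma_x$ be the least $\sigma\in\{0,\dots,h\}$ such that $T_x$ lies in a cluster of level $a_x+\sigma$. If there is none, let $\sigma_x=h+1$. Summing Lemma~\ref{lem:partition}(2) over the levels $i\ge a_x+\sigma-1$ gives
\begin{equation}\label{eq:tail}
\Pr[\sigma_x\ge\sigma]=O(d2^{-\sigma})\qquad(1\le\sigma\le h+1).
\end{equation}
For $s\in S$, let $x_s$ minimize $r_x$ among the clients with $s(x)=s$. Call $s$ \emph{bad} if $\sigma_{x_s}=h+1$. The next lemma is a variant of the exchange argument in \cite{CFS21}.

\begin{lemma}\label{lem:exchange}
For each seed there is a solution $F$ that consists of the bad centers and a subset of $O$, and that satisfies $\dist(x,F)\le3r_x$ for all clients $x$. For a random seed, each $o\in O$ is missing from $F$ with probability $O(d2^{-h})$.
\end{lemma}

\begin{proof}
Map each $o\in O$ to a nearest center $\varphi(o)\in S$. Match each $s\in\varphi(O)$ with the point of $\varphi^{-1}(s)$ closest to it. Extend this to a matching between $S$ and $O$ that covers the smaller of the two sets. The matching does not depend on the seed.

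Obtain $F$ from $O$ by deleting the partners of the bad centers and then adding the bad centers. We have $|F|\le\max\{|S|,|O|\}\le k$, and \eqref{eq:tail} bounds the probability of deletion. For each $o\in O$, the set $F$ contains $\varphi(o)$ or its partner, so $\dist(o,F)\le2\dist(o,S)$. If $o$ is nearest to $x$, then $\dist(o,S)\le r_x$, and hence $\dist(x,F)\le3r_x$.
\end{proof}

We build a certificate for this $F$. A cluster is live if a center of $F$ is below it, and $F_C$ consists of the centers of $F$ attached to $C$. Put
\[
t_F(p,j)=2^j\big(\lceil\dist(p,F)/2^j\rceil+9\big),
\]
so that $9\cdot2^j\le t_F(p,j)-\dist(p,F)<10\cdot2^j$. If $C$ is live and has level $i$, its own portals satisfy $\dist(p,F)\le12\cdot2^i$. Thus $t_F$ is a profile of every live cluster. We call $(p,t_F(p,j))$ \emph{the claim of $(p,j)$}.

Going upwards, let $A_C$ consist of all claims of portals in $P_C$ that (C1) permits. Going downwards, let $B_C$ consist of all claims of portals in $P_C$ that (C2) permits. Lemma~\ref{lem:price} will show that every client is below a live cluster.

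\begin{lemma}\label{lem:certify}
Let $y\in F$ be below $C$, and let $(p,j)\in P_C$ satisfy $\dist(p,y)\le\dist(p,F)+2^{j+1}$. If $Z=Y$, assume moreover that $\dist(p,y)\le2^{j+1}$. Then the claim of $(p,j)$ is in $A_C$.
\end{lemma}

\begin{proof}
We use induction on the level $i$ of $C$. If $y$ is attached to $C$, it implies the claim. Otherwise $y$ is below a child $D$.

Suppose $j<i$. By induction it suffices to show $(p,j)\in P_D$. If $Z=Y$, then $\dist(p,c_D)\le2^{j+1}+2^i$, so $(p,j)$ is an own portal of $D$. If $Z\ne Y$, then $(p,j)$ is an own portal of an ancestor of $D$. That ancestor has level at most $j+2h\le(i-1)+2h$, as required.

Suppose $j\ge i$. Take $q\in Z_{i-1}$ within distance $2^{i-1}$ of $\pi(y)$. Then $(q,i-1)$ is an own portal of $D$ and $\dist(q,y)\le2^i$. By induction its claim is in $A_D$. It implies the claim of $(p,j)$, because
\[
\dist(p,q)+t_F(q,i-1)\le\big(\dist(p,F)+2^{j+1}+2^i\big)+6\cdot2^i\le\dist(p,F)+9\cdot2^j.\qedhere
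\]
\end{proof}

\begin{lemma}\label{lem:price}
Every client $x$ is below a live cluster, and $\price(x)\le16\cdot2^{a_x}$. If $\sigma=\sigma_x\le h$, then also
\[
\price(x)\le\dist(x,F)+16\cdot2^j,\qquad\text{where }j=a_x+\sigma-h-\lfloor\sigma/(4d)\rfloor .
\]
\end{lemma}

\begin{proof}
Write $a=a_x$. The client is attached on level at most $a$.

\emph{A bound from the level of $E(x)$.} Suppose that $E=E(x)$ exists and has level $e$. Take $y\in F$ below $E$, and $q\in Z_e$ within distance $2^e$ of $\pi(y)$. By Lemma~\ref{lem:certify}, the claim of $(q,e)$ is in $A_E\subseteq B_E$. Since $\dist(x,q)\le3\cdot2^e$ and $t_F(q,e)\le12\cdot2^e$, we get
\begin{equation}\label{eq:level}
\price(x)\le16\cdot2^e .
\end{equation}

\emph{The first bound.} Let $s=s(x)$. If $s$ is bad, let $y=s$. Otherwise let $y\in F$ be nearest to $x_s$. In the second case, Lemma~\ref{lem:exchange} and \eqref{eq:height} show that $\pi(y)$ and $\pi(s)$ lie in $T_{x_s}$. In both cases, since $r_{x_s}\le r_x$, we have $\hgt(y)\le2^a$ and $\dist(\pi(y),b(x))\le2^a$, and the two bases lie in one cluster $C$ of level $a+h$. Thus $x$ and $y$ are below $C$. So $E$ exists and $e\le a+h$.

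If $e\le a$, apply \eqref{eq:level}. Otherwise take $p\in Z_a$ within distance $2^a$ of $\pi(y)$. As $\dist(p,b(x))\le2^{a+1}$, the pair $(p,a)$ is an own portal of every cluster on the path from $E$ to $C$. As $\dist(p,y)\le2^{a+1}$, its claim is in $A_C$, and it is passed down to $B_E$. Hence $\price(x)\le3\cdot2^a+12\cdot2^a$.

\emph{The second bound.} Let $\ell=a+\sigma$ and $\gamma=\lfloor\sigma/(4d)\rfloor$, so that $j=\ell-h-\gamma\le a$. Now let $y\in F$ be nearest to $x$. Let $u\in Z$ satisfy $\dist(x,y)=\dist(x,u)+\dist(u,y)$, choosing $u=y$ if $Z=Y$. The points $u$, $\pi(y)$ and $b(x)$ lie in $T_x$, and $\hgt(y)\le2^a$. So $x$ and $y$ are below the level $\ell$ cluster $C$ that contains $T_x$.

If $e\le j$, apply \eqref{eq:level}. Otherwise take $p\in Z_j$ within distance $2^j$ of $u$. If $\gamma\ge1$, then the minimality of $\sigma$ shows that $\Pi_{\ell-1}$ cuts $T_x$. Since
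\[
T_x\subseteq B_Z(p,2^{a+1})\subseteq B_Z(p,2^{\ell+1-4d\gamma}),
\]
we then have $p\in R_{\ell,\gamma}$.

Consider a cluster $D$ of level $i$ on the path from $E$ to $C$. Both $x$ and a center of $F$ are below $D$, so $\dist(x,u)\le\dist(x,F)\le4\cdot2^i$. Thus $\dist(p,c_D)\le6\cdot2^i+2^j$, and $(p,j)$ is an own portal of $D$.

The choice of $y$ and $u$ gives $\dist(u,y)=\dist(u,F)$. Hence $\dist(p,y)\le\dist(p,F)+2^{j+1}$, and $\dist(p,y)\le2^j$ if $Z=Y$. By Lemma~\ref{lem:certify} the claim of $(p,j)$ is in $A_C$, and therefore in $B_E$. We conclude that
\[
\price(x)\le\dist(x,p)+\dist(p,y)+10\cdot2^j\le\dist(x,y)+12\cdot2^j.\qedhere
\]
\end{proof}

\begin{lemma}[Good certificate]\label{lem:good}
For some seed there is a certificate of size at most $k$ and value at most $\opt+O(\epsilon)N$.
\end{lemma}

\begin{proof}
Choose the seed at random, and let $\xi_x=\max\{0,\price(x)-\dist(x,O)\}$. By Lemma~\ref{lem:price}, we always have $\xi_x=O(r_x)$. Except with probability $O(d2^{-h})$, we have $\sigma_x\le h$ and the center of $O$ nearest to $x$ is in $F$. Therefore
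\[
\E[\xi_x]\le O(r_x)\Big(d2^{-h}+\sum_{\sigma=0}^h\Pr[\sigma_x=\sigma]\,2^{\sigma-h-\lfloor\sigma/(4d)\rfloor}\Big).
\]
The terms with $\sigma\le\log d$ sum to $O(d2^{-h})$. By \eqref{eq:tail}, each other term is $O(d2^{-h})2^{-\lfloor\sigma/(4d)\rfloor}$. There are $O(\log\frac1\epsilon)$ such terms, and $\sum_{\sigma\ge0}2^{-\lfloor\sigma/(4d)\rfloor}=O(d)$. Hence $\E[\xi_x]=O(d\mu2^{-h}r_x)=O(\epsilon r_x)$.

Since $\xi_x=O(r_x)$, we have $\price(x)^z\le\dist(x,O)^z+O(r_x^{z-1})\xi_x$. The expected sum of the last terms is $O(\epsilon)\sum_xr_x^z=O(\epsilon)N$. The bad centers have expected opening cost $O(d2^{-h})N=O(\epsilon)N$. So the expected value of the certificate is at most $\opt+O(\epsilon)N$.
\end{proof}

\subsection{The Algorithm}

We run the following dynamic program for every seed, and return the centers of the best certificate found.

\paragraph{Dynamic program.}
Add a live root above the forest whose only state is $\emptyset$. Consider a cluster $C$ with parent $C'$, and states $A\in\cS_C$ and $B'\in\cS_{C'}$. The list $\mathcal L(C,A,B')$ records the pairs (size, value) of the partial certificates on the subtree of $C$ in which $C$ is live, $A_C=A$ and $B_{C'}=B'$.

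The \emph{items} of $C$ are its children and the points attached to it. For each item and all $A,B\in\cS_C$, we list the ways in which the item can imply all of $A$ when $B_C=B$.
\begin{itemize}
\item A client requires $A=\emptyset$. It contributes $(0,\price(x)^z)$, with the price computed from $B$.
\item A center $y$ contributes $(1,\ocost(y))$ if it implies every claim in $A$. If $A=\emptyset$, it may also contribute $(0,0)$.
\item A child $D$ contributes the entries of $\mathcal L(D,A',B)$, for each $A'$ such that every claim in $A$ is implied by one in $A'$. If $A=\emptyset$, the child may also be declared not live. It then contributes $(0,\sum\price(x)^z)$, summed over the clients below $D$, with prices computed from $B$.
\end{itemize}
We merge the items along a balanced binary tree. A merge for $(A,B)$ tries every split $A=A_1\cup A_2$, and adds the entries for $(A_1,B)$ on one side to those for $(A_2,B)$ on the other. This is possible because $\cS_C$ is closed under subsets. Then $\mathcal L(C,A,B')$ is the union of the merged lists for $(A,B)$ over all $B\subseteq A\cup B'$ in $\cS_C$. These rules generate exactly the certificates. Back pointers recover them.

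\paragraph{Trimming the lists.}
Let $\theta=\epsilon/L$ and $\eta=\epsilon/(L\log N)$. Discard entries whose size exceeds $k$, or whose value exceeds a sufficiently large constant times $N$. Group the other values into the intervals $[0,\theta]$ and $(\theta(1+\eta)^g,\theta(1+\eta)^{g+1}]$ for $g\ge0$. In each interval keep one entry of smallest size. We do this whenever a list is formed.

\subsubsection{Proof of Correctness}

Trimming replaces an entry of value $v$ by one of no larger size and of value at most $(1+\eta)v+\theta$. The computation tree has $O(NL)$ nodes and depth $O(L\log N)$. By induction along this tree, the certificate of Lemma~\ref{lem:good} leads to an entry at the root with size at most $k$ and value at most
\[
(1+\eta)^{O(L\log N)}\big(\opt+O(\epsilon)N+O(NL\theta)\big)=\opt+O(\epsilon)N .
\]
Every entry belongs to a certificate, whose value bounds the cost of its centers. This proves the guarantee in Proposition~\ref{prop:step}.

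For the theorems, start from the $N^{O(1)}$-approximation in Appendix~\ref{app:initial}. Divide $\epsilon$ by a suitable constant, so that one step gives cost at most $\opt+\frac\epsilon4\cost(S)$. After $O(\log N)$ steps the cost is at most $\opt/(1-\epsilon/4)+\frac\epsilon2\opt\le(1+\epsilon)\opt$.

\subsubsection{Time Complexity}

Each list has length $\poly(L/\epsilon)$. At each node of the computation tree we inspect $2^{O(H)}$ combinations of states. Each client is priced $2^{O(H)}$ times for each of its $O(L)$ ancestors. Together with Lemmas~\ref{lem:partition} and~\ref{lem:count}, one seed takes time $2^{O(H)}N\poly(L/\epsilon)$, and there are $2^{O(H)}L^2$ seeds. As $L=O(\log N+h)$, the total is $2^{O(H)}\tilde O(N)$. This completes the proof of Proposition~\ref{prop:step}.

Finally, $\log W=d\log\frac d\epsilon+d\log\mu+O(d)$ and $\log h\le\log\log\frac1\epsilon+O(d)$. Theorems~\ref{thm:centers} and~\ref{thm:hubs} follow.\qed

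\section{A Matching Lower Bound}

In this section we prove Theorem~\ref{thm:hard}. Auxiliary symbols from the previous sections are reused. We assume that $d$ exceeds a sufficiently large constant, and treat smaller $d$ at the end.

\subsection{An Expander of Low Doubling Dimension}

\begin{lemma}\label{lem:space}
In time $d^{O(d)}$ we can construct a metric space $(V,\delta)$ with $M$ points, where $d^d2^{-O(d)}\le M\le d^d$, and a symmetric stochastic matrix $P$ on $V$, such that:
\begin{enumerate}[label=(\arabic*)]
\item every ball is covered by $2^{d-1}$ balls of half the radius;
\item every ball of radius $2$ has at most $2^{d-1}$ points;
\item $P(u,v)>0$ implies $\delta(u,v)\le1$, and all entries of $P$ are multiples of $1/D$ for an integer $D=2^{O(d)}$;
\item all eigenvalues of $P$ but one have absolute value at most $0.01$;
\item $\frac1{2M}\le P^t(u,v)\le\frac2M$ for all $u,v\in V$ and $t\ge d$.
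\end{enumerate}
\end{lemma}

\begin{proof}
For each prime $q\equiv1\pmod{20}$, Lubotzky, Phillips and Sarnak \cite{LPS88} construct a $6$-regular graph on $q(q^2-1)/2$ vertices whose adjacency eigenvalues, apart from a single $6$, have absolute value at most $2\sqrt5$. By the prime number theorem for progressions, we can choose such a graph $G$ with $n_0=\Theta(2^{d-\log^3d})$ vertices. Let $A$ be its adjacency matrix, and put $v(r)=\min\{n_0,5^r\}$.

\emph{Balls in $G$.} A ball of integer radius $r$ has at most $2\cdot5^r$ vertices. We claim that it has at least $v(r)/8$. The argument is a standard use of the Chebyshev polynomial $T_r$; compare \cite{LP16}. The vector $f=T_r(A/(2\sqrt5))\mathbf 1_u$ is supported on the ball of radius $r$ around $u$. Its entries sum to $\Lambda=T_r(3/\sqrt5)\ge5^{r/2}/2$. Since $|T_r|\le1$ on $[-1,1]$, we have $\|f\|_2^2\le\Lambda^2/n_0+1$. By Cauchy--Schwarz, the ball has at least $\Lambda^2/(\Lambda^2/n_0+1)\ge v(r)/8$ vertices.

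It follows that for integers $R\ge r\ge0$, a ball of radius $R$ is covered by
\begin{equation}\label{eq:cover}
O(d)\,v(R)/v(r)
\end{equation}
balls of radius $r$. Indeed, if $5^R\le n_0$, use as centers all vertices of the concentric ball of radius $R-r$. Otherwise $v(R)=n_0$, and $O(n_0\log n_0/v(r))$ random centers cover all of $G$ with positive probability.

\emph{The product.} Let $J=\lfloor\log d\rfloor-7$ and $V=V(G)^J$, so $M=n_0^J$ is in the stated range. Define
\[
\delta(u,u')=\max_{1\le j\le J}2^{-j-3}\operatorname{dist}_G(u_j,u'_j).
\]
For $r\ge0$ put $R_j=\lfloor2^{j+3}r\rfloor$. A ball of radius $r$ is a product of balls of radii $R_1,\dots,R_J$. A ball of radius $2r$ is a product of balls of radii $R_2,\dots,R_{J+1}$. By \eqref{eq:cover}, the number of the former needed to cover the latter is at most
\[
\prod_{j=1}^JO(d)\frac{v(R_{j+1})}{v(R_j)}\le O(d)^J\,n_0\le2^{d-1}.
\]
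This is (1). A ball of radius $2$ has at most $\prod_j2\cdot5^{2^{j+4}}\le2^J5^{d/4}\le2^{d-1}$ points, which is (2).

Let $P$ perform $2^{j+3}$ steps of the random walk on $G$ in coordinate $j$, independently for all $j$. Then (3) holds with $D=\prod_j6^{2^{j+3}}\le6^{d/8}$. Property (4) holds because $(\sqrt5/3)^{16}<0.01$. After $t\ge d$ steps of $P$, the probabilities in each coordinate differ from $1/n_0$ by a factor within $1\pm n_0100^{-d}$. This gives (5).
\end{proof}

We call the points of $V$ \emph{cells}. A \emph{bridge} from $a$ to $b$ is a random walk of $3d$ steps of $P$ from $a$, conditioned on ending in $b$. Let $\beta\le10^{-4}$ be a positive constant to be chosen later. A \emph{fault set} is a symmetric set $\mathcal F$ of pairs in the support of $P$ with $\sum_{(u,v)\in\mathcal F}P(u,v)\le\beta M$.

\begin{lemma}\label{lem:bridge}
For every fault set $\mathcal F$ there is a set $U\subseteq V$ with $|V\setminus U|\le40\beta M$ such that, for all $a,b\in U$, a bridge from $a$ to $b$ has no step in $\mathcal F$ with probability at least $2^{-d}$.
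\end{lemma}

\begin{proof}
We first prune the space, as in \cite{Upf94}. Let $W_0$ be the set of cells from which a step is in $\mathcal F$ with probability more than $0.05$. Then $|W_0|\le20\beta M$. Starting with $W=W_0$, add cells $u$ with $P(u,W)>0.05$ to $W$ as long as possible. If $|W|$ ever reached $2|W_0|>0$, we would have $\mathbf 1_W^\top P\mathbf 1_W>0.05|W|$. But property (4) bounds this quantity by $(|W|/M+0.01)|W|<0.05|W|$. So the process stops with $|W|\le40\beta M$. Let $U=V\setminus W$.

Let $P'$ be the restriction of $P$ to $U\times U$, with the entries in $\mathcal F$ set to zero. Its row sums $\rho(u)$ lie in $[0.9,1]$. It differs from the matrix with all entries $1/M$ by a matrix of norm at most $0.01+0.05$. The walk $Q(u,v)=P'(u,v)/\rho(u)$ is reversible for the distribution $\nu$ proportional to $\rho$, and $\nu\ge0.9/M$. Its symmetrization is within $0.06/0.9<0.1$ of a matrix of rank one. Hence all its eigenvalues but one have absolute value at most $0.1$.

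For $a\in U$ let $f_a=Q^d(a,\cdot)/\nu$. Since $Q\le P/0.9$ entrywise, property (5) gives $f_a\le3\cdot0.9^{-d}$. As $f_a$ is nonnegative and has mean $1$ under $\nu$, also $\|f_a\|_\nu^2\le3\cdot0.9^{-d}$. Therefore
\[
\frac{Q^{3d}(a,b)}{\nu(b)}=\langle f_a,Q^df_b\rangle_\nu\ge1-0.1^d\cdot3\cdot0.9^{-d}\ge\frac12 .
\]
The probability in question is at least
\[
\frac{(P')^{3d}(a,b)}{P^{3d}(a,b)}\ge\frac{0.9^{3d}\cdot0.45/M}{2/M}\ge2^{-d}.\qedhere
\]
\end{proof}

\subsection{Local Formulas}

We use the following published tools.
\begin{itemize}
\item \emph{Short PCPs} \cite{Din07,BS08}. A formula of length $s$ can be transformed in polynomial time into a 3CNF formula of size $s\log^{O(1)}s$. Satisfiability is preserved. If the input is unsatisfiable, every assignment violates a constant fraction of the clauses.
\item \emph{Short assignment testers} \cite{Din07}. A circuit of size $g$ can be transformed in polynomial time into a 3CNF formula of size $g\log^{O(1)}g$ on its input bits and auxiliary variables. Every accepted input extends to a satisfying assignment. If an input has relative Hamming distance at least $\kappa\le1$ from all accepted inputs, every extension violates an $\Omega(\kappa)$ fraction of the clauses.
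\item \emph{Degree reduction} \cite{PY91}. Give each occurrence of a variable its own copy, and tie the copies together by equality clauses along an expander. Then each variable occurs $O(1)$ times. Satisfiability is preserved, the size grows by a constant factor, and the least violated fraction drops by at most a constant factor.
\item \emph{Codes} \cite{Spi96}. There are explicit systematic binary codes of constant rate and constant relative distance with encoding circuits of linear size.
\end{itemize}

A formula is \emph{local} if its variables and clauses have \emph{homes} in $V$, such that the home of each clause is within distance $1$ of the homes of its variables.

\begin{lemma}\label{lem:local}
From a formula of length $s$ we can construct, in randomized time $\poly(s,d^d)$, a local 3CNF formula $\Phi$ in which each variable occurs at least once and $O(1)$ times. Every cell is the home of at least one variable, and of at most
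\[
2^{O(d)}\max\{1,\ s\log^{O(1)}s/d^d\}
\]
variables and clauses. If the input is satisfiable, so is $\Phi$. Otherwise, with probability at least $2/3$, every assignment violates a constant fraction of the clauses of $\Phi$.
\end{lemma}

\begin{proof}
Apply the PCP theorem and degree reduction. We get a formula $\Psi$ in which each variable occurs at least once and $O(1)$ times, and whose gap in the unsatisfiable case is a constant $\alpha>0$. If $\Psi$ has fewer than $M$ variables, take disjoint copies until it has between $M$ and $2M$. Let $n'$ be the number of variables and $K=\lceil n'/M\rceil$. Place at most $K$ variables in each cell, and place each clause with its first variable.

\emph{Routing.} An \emph{incidence} is a pair of a clause and one of its variables. Let $I\ge M$ be their number. For each incidence, sample $q=\lceil2^{d+2}D/\beta\rceil$ independent bridges from the cell of the variable to the cell of the clause.

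A bridge from $a$ to $b$ is in the cell $v$ at time $i$ with probability
\[
\frac{P^i(a,v)P^{3d-i}(v,b)}{P^{3d}(a,b)}\le4\big(P^i(a,v)+P^{3d-i}(v,b)\big),
\]
by property (5), since $i$ or $3d-i$ is at least $d$. Each cell is an end of $O(K)$ incidences, and $P$ is doubly stochastic. So the expected number of bridges visiting $v$ is $O(Kqd)$. Since $q\ge\log M+10$, the Chernoff bound shows that with probability at least $0.9$ every cell is visited by $O(Kqd)$ bridges. If this fails, we output a trivially satisfiable local formula.

Fix a fault set and its set $U$ from Lemma~\ref{lem:bridge}. An incidence is \emph{broken} if both of its ends are in $U$ but all of its bridges have a faulty step. Incidences are broken independently, each with probability at most $e^{-4D/\beta}$. So at least $\beta I$ of them are broken with probability at most $2^Ie^{-4DI}$. There are at most $2^{MD}\le2^{DI}$ fault sets. Hence, with probability at least $0.9$, every fault set breaks fewer than $\beta I$ incidences. We assume this from now on.

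\emph{Labels and tests.} The \emph{label} of a cell has one bit for each variable placed there, one for each incidence of a clause placed there, and one for each visit of a bridge. We pad all labels to a common length $b=K2^{O(d)}$.

A label is \emph{valid} if its incidence bits satisfy its clauses, the first bit of each bridge starting there equals the bit of the variable, and the last bit of each bridge ending there equals the bit of the incidence. The \emph{test} of a pair $(u,v)$ with $P(u,v)>0$ checks that both labels are valid. For each step of a bridge between $u$ and $v$, in either direction, it also checks that the two bits agree. The test is symmetric and has a circuit of size $O(b)$.

A satisfying assignment of $\Psi$ yields labels that pass all tests. Conversely, suppose that the failing pairs form a fault set, and assign each variable the bit in its own cell. Consider a clause whose variables all lie in $U$ and whose incidences are not broken. Each of its variables is copied correctly along some bridge, so the clause is satisfied. Only $O(\beta MK+\beta I)$ clauses are not of this kind, which is an $O(\beta)$ fraction. We choose $\beta$ so small that this fraction is below $\alpha$. Thus, if the input is unsatisfiable, the failing pairs of every labeling have total weight more than $\beta M$.

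\emph{Composition.} For each cell, introduce $O(b)$ variables with this home, intended to hold the encoding of its label. For a pair $(u,v)$, consider the circuit that checks that its two input words are codewords and that their messages pass the test. It has size $O(b)$. Apply the assignment tester to it, and repeat the clauses so that their number is between $g$ and $2g$, for a common $g=b\log^{O(1)}b$. Take $D\cdot P(u,v)$ copies of this formula, with all clauses and auxiliary variables at home in $u$. The union of these formulas is local, and it is satisfiable if the input is.

Given any assignment, decode each word to a nearest codeword. Suppose the decoded labels of $u$ and $v$ fail their test. Then every accepted input of the circuit differs from the decoded pair in one of its two codewords. So it has constant relative distance from the given pair of words, and a constant fraction of the clauses for $(u,v)$ is violated. If the input is unsatisfiable, this happens for more than a $\beta$ fraction of the $MD$ copies.

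Finally apply degree reduction, giving the copies of a variable and their equality clauses the home of that variable. Add a fresh variable with a unit clause to each cell. The gap remains constant, and each cell is the home of $O(Dg)$ variables and clauses. Since $K\le2$ or $K\le2s\log^{O(1)}s/M$, this is the stated bound.
\end{proof}

\subsection{The Clustering Instance}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We use the usual encoding of covering problems as clustering problems \cite{GK99}. Let $Y$ contain the two literals of each variable of $\Phi$. Let $X$ contain a client for each variable and for each clause. These points inherit their homes. A client is \emph{adjacent} to the literals of its variable or clause. We call $X$ and $Y$ the two \emph{sides}. Every cell has points on both sides.

Let $\Lambda\ge1$ be the least integer such that each cell has at most $2^{d\Lambda}$ points on each side, and put $\eta=2^{-\Lambda}$. By Lemma~\ref{lem:local} and the hypothesis of the theorem, for a suitable $c'$,
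\begin{equation}\label{eq:eta}
\eta=\Omega\big(\min\{1,\ d/(s\log^{c'}s)^{1/d}\}\big)=\Omega(\epsilon/c),
\end{equation}
where the hidden constants do not depend on $c$. Give the points on one side of a cell distinct words of length $\Lambda$ over an alphabet of size $2^d$. Writing $\delta(p,q)$ for the distance between the homes, define for $p\ne q$
\[
\dist(p,q)=\begin{cases}
2^{-i}&\text{same side and cell, words first differ in position }i\ge1,\\
\max\{1,\delta(p,q)\}&\text{same side, different cells},\\
1&\text{adjacent},\\
\max\{1+\eta,\delta(p,q)\}&\text{opposite sides, not adjacent}.
\end{cases}
\]

\emph{This is a metric.} On each side, $\dist$ is the maximum of $\delta$ and an ultrametric. Let $q\ne q'$ be on one side and $p$ on the other. By locality, $\dist(p,q)\ge\max\{1,\delta(p,q)\}$, and likewise for $q'$. Also $\dist(q,q')\ge\max\{\eta,\delta(q,q')\}$. Hence
\begin{align*}
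\dist(q,q')&\le\max\{1,\delta(q,q')\}\le\dist(q,p)+\dist(p,q'),\\
\dist(p,q')&\le\max\{1+\eta,\delta(p,q')\}\le\dist(p,q)+\dist(q,q').
\end{align*}

\emph{Its dimension is at most $d$.} Consider a ball of radius $2r$. If $r<\frac12$, it consists of the points on one side of one cell whose words have a given prefix. Splitting by the next letter covers it with $2^d$ balls of radius $r$. If $\frac12\le r<1$, it meets at most $2^{d-1}$ cells by Lemma~\ref{lem:space}(2), and each side of each cell lies in one ball of radius $r$. If $r\ge1$, cover its cells by $2^{d-1}$ balls of radius $r$ in $(V,\delta)$. Then use one client and one candidate center from the central cell of each of these balls.

\emph{The gap.} Let $\Phi$ have $n_1$ variables and $m_1$ clauses, so $|X|=n_1+m_1\le4m_1$. Let each variable occur at most $B=O(1)$ times, and put $\eta'=(1+\eta)^z-1\ge\eta$. A client costs $1$ if an adjacent center is open, and at least $1+\eta'$ otherwise. In the first version of the theorem, let $k=n_1$ and $\tau=|X|$. In the second, let all opening costs be $\eta'/2$ and $\tau=|X|+\eta'n_1/2$. A satisfying assignment gives a solution of cost $\tau$.

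Suppose instead that every assignment violates at least $\alpha'm_1$ clauses, for a constant $\alpha'>0$. Consider a solution $F$ that contains no literal of $n_-$ variables and both literals of $n_+$ variables. Then $|F|=n_1-n_-+n_+$. Dropping one literal from each doubled pair shows that at least $\alpha'm_1-Bn_+$ clauses have no open adjacent center. In the first version $n_-\ge n_+$. So in both versions
\[
\cost(F)\ge\tau+\eta'\Big(\frac{n_+}2+\max\{0,\alpha'm_1-Bn_+\}\Big)\ge\tau+\frac{\eta'\alpha'm_1}{2B}=(1+\Omega(\eta))\tau .
\]
By \eqref{eq:eta}, this exceeds $(1+\epsilon)\tau$ if $c$ is small enough.

If $d$ is bounded by a constant, use a single cell, and let $\Phi$ be the output of the PCP theorem and degree reduction. Then \eqref{eq:eta} still holds, and two balls suffice when $r\ge\frac12$. The rest of the proof is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
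For fixed $d$, choose $\epsilon$ so that the condition of Theorem~\ref{thm:hard} holds with equality. For fixed $\epsilon\le c$, choose the least $d$ for which it holds; then $d=(1+o(1))\log s/\log\log s$. In both cases $(d/\epsilon)^d=s^{1+o(1)}$ and the reduction takes polynomial time. An algorithm as in (a) would therefore decide satisfiability in time $2^{s^{\theta+o(1)}}$. Part (b) follows from the second choice, since $N\ge M\ge d^d2^{-O(d)}$.

For the first half of (c), Theorem~\ref{thm:centers} gives $2^t\le(\log N)^{1-\delta+o(1)}$. For the second half, take $\epsilon=c$ and fix $\theta$ with $1/(1+\delta)<\theta<1$. Pad the instance to $N=\lceil2^{s^\theta}\rceil$ points by duplicating one candidate center. The duplicates extend its word by further letters, and keep its distances to all other points. This preserves the optimum and the bound on the dimension. Now $d\le(1+\delta)\lambda$ for large $s$, and time $\poly(N)$ would contradict SH.
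\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BMV24} M. Bafna, D. Minzer, N. Vyas. Quasi-linear size PCPs with small soundness from HDX. arXiv:2407.12762, 2024.
\bibitem{Bar26} S. Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.
\bibitem{BS08} E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 2008.
\bibitem{CKR05} G. Calinescu, H. Karloff, Y. Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 2005.
\bibitem{CFS21} V. Cohen-Addad, A. E. Feldmann, D. Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM}, 2021.
\bibitem{CKSS26} V. Cohen-Addad, Karthik C. S., D. Saulpic, C. Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. arXiv:2603.09846, 2026.
\bibitem{CG06} R. Cole, L.-A. Gottlieb. Searching dynamic point sets in spaces with bounded doubling dimension. \emph{STOC}, 2006.
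\bibitem{Din07} I. Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 2007.
\bibitem{DHPSY26} A. Driemel, J. H\"ockendorff, I. Psarros, C. Sohler, D. Yue. Near linear time approximation schemes for clustering of partially doubling metrics. arXiv:2603.24336, 2026.
\bibitem{FRS19} Z. Friggstad, M. Rezapour, M. R. Salavatipour. Local search yields a PTAS for $k$-means in doubling metrics. \emph{SIAM J. Comput.}, 2019.
\bibitem{GK99} S. Guha, S. Khuller. Greedy strikes back: improved facility location algorithms. \emph{J. Algorithms}, 1999.
\bibitem{GI03} V. Guruswami, P. Indyk. Embeddings and non-approximability of geometric problems. \emph{SODA}, 2003.
\bibitem{HK13} S. Har-Peled, N. Kumar. Approximate nearest neighbor search for low-dimensional queries. \emph{SIAM J. Comput.}, 2013.
\bibitem{HJKY25} L. Huang, S. H.-C. Jiang, R. Krauthgamer, D. Yue. Near-optimal dimension reduction for facility location. arXiv:2411.05432, 2024.
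\bibitem{KNW21} S. Kisfaludi-Bak, J. Nederlof, K. W\k{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. \emph{FOCS}, 2021.
\bibitem{KT59} A. N. Kolmogorov, V. M. Tikhomirov. $\epsilon$-entropy and $\epsilon$-capacity of sets in function spaces. \emph{Uspekhi Mat. Nauk}, 1959.
\bibitem{LP16} E. Lubetzky, Y. Peres. Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.}, 2016.
\bibitem{LPS88} A. Lubotzky, R. Phillips, P. Sarnak. Ramanujan graphs. \emph{Combinatorica}, 1988.
\bibitem{MIT26} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650, 2026.
\bibitem{Mol26} H. Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080, 2026.
\bibitem{PY91} C. H. Papadimitriou, M. Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.}, 1991.
\bibitem{Spi96} D. A. Spielman. Linear-time encodable and decodable error-correcting codes. \emph{IEEE Trans. Inf. Theory}, 1996.
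\bibitem{SH90} R. E. Stearns, H. B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 1990.
\bibitem{Tal04} K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. \emph{STOC}, 2004.
\bibitem{Upf94} E. Upfal. Tolerating a linear number of faults in networks of bounded degree. \emph{Inf. Comput.}, 1994.
\end{thebibliography}

\appendix
\section{An Initial Solution}\label{app:initial}

\begin{lemma}
An $N^{O(1)}$-approximation can be computed deterministically in time $2^{O(d)}\tilde O(N)$.
\end{lemma}

\begin{proof}
Let $\tau^*$ be the least $\tau$ for which some solution $F$ has $\dist(x,F)\le\tau$ for all $x\in X$ and $\ocost(y)\le\tau^z$ for all $y\in F$. Then $(\tau^*)^z\le\opt$.

\emph{Testing a value $\tau$.} Apply Lemma~\ref{lem:assign} to the set of centers with opening cost at most $\tau^z$. Fail if this set is empty, or if $\dist(x,s(x))>10\tau$ for some client. Otherwise all clients have $\hgt(x)\le20\tau$. Choose $X'\subseteq X$ so that $\pi$ maps it bijectively onto a $12\tau$-net of $\pi(X)$. Fail if $|X'|>k$, and otherwise output $s(X')$.

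Every client is within distance $62\tau$ of the output, which therefore costs at most $2N(62\tau)^z$. If $\tau\ge\tau^*$, the test succeeds. Indeed, two clients within distance $\tau$ of the same center satisfy $\dist(\pi(x),\pi(x'))\le6\tau$, so $X'$ contains at most one of them.

\emph{Finding $\tau$.} Order $Z$ arbitrarily. Form a list of $O(N)$ numbers consisting of $0$, all values $\hgt(v)$ and $\ocost(y)^{1/z}$, and the distance from each point of $Z$ to a $2$-approximate nearest neighbor among its predecessors.

For every distance $\Delta>0$ between two points of $Z$, the list contains a number in $[\Delta/N,6\Delta]$. To see this, join points of $Z$ at distance less than $\Delta/N$. The components have diameter less than $\Delta$, so the two points lie in different components. Consider the first point of each of these two components. The later one is at distance at least $\Delta/N$ from all its predecessors, and at most $3\Delta$ from one of them.

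Now $\tau^*$ is either some $\ocost(y)^{1/z}$ or some $\dist(x,y)$. In the second case, by \eqref{eq:height}, it is within a factor $3$ of $\max\{\hgt(x),\hgt(y),\dist(\pi(x),\pi(y))\}$. So after multiplying the list by $3N$, it contains a number in $[\tau^*,54N\tau^*]$. Sort the list; its last entry passes the test. Binary search finds an entry that passes and is either the first entry or preceded by one that fails. This entry is at most $54N\tau^*$, so the corresponding output costs at most $N^{O(1)}\opt$.
\end{proof}

\end{document}
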